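\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\ee}{\mathbf{e}_3}
\newcommand{\et}{\boldsymbol{\eta}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ddt}{\frac{d}{dt}}

\title{A Short Proof of the Rayleigh--Taylor Instability\\
of Gravity Driven Viscous Flows in a Bounded Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of F.~Jiang and S.~Jiang that
Rayleigh--Taylor steady states of the three-dimensional nonhomogeneous
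incompressible Navier--Stokes equations in a bounded $C^2$ domain are
nonlinearly unstable in the sense of Hadamard. We integrate once in time the
difference between the nonlinear solution and the fastest growing mode. The
basic energy identity then bounds this difference, and the bootstrap closes
on the $H^1$ norm of the velocity alone. The steady density need only be
positive, of class $C^1$, and increasing with height at one point.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^3$ be a bounded domain of class $C^2$, filled with
an incompressible viscous fluid of variable density. Under gravity, the
density $\rho$, velocity $\bu$ and pressure $p$ obey
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\rho_t+\bu\cdot\nabla\rho=0,\\
\rho(\bu_t+\bu\cdot\nabla\bu)+\nabla p=\mu\Delta\bu-g\rho\ee,\\
\dv\bu=0,
\end{array}\right.
\end{equation}
where $\mu$ and $g$ are positive constants and $\ee=(0,0,1)$. A state of rest
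$(\bar\rho,\mathbf 0,\bar p)$ satisfies $\nabla\bar p=-g\bar\rho\ee$, so that
$\nabla\bar\rho=\bar\rho'\ee$ with $\bar\rho':=\partial_3\bar\rho$. In terms
of $\varrho=\rho-\bar\rho$ and $q=p-\bar p$, the system becomes
\begin{equation}\label{pert}
\left\{\begin{array}{l}
\varrho_t+\bu\cdot\nabla\varrho+\bar\rho'u_3=0,\\
\rho(\bu_t+\bu\cdot\nabla\bu)+\nabla q=\mu\Delta\bu-g\varrho\ee,\\
\dv\bu=0,
\end{array}\right.
\end{equation}
and we impose
\begin{equation}\label{data}
(\varrho,\bu)|_{t=0}=(\varrho_0,\bu_0),\qquad \bu|_{\partial\Omega}=\mathbf 0 .
\end{equation}
Its linearization at zero is
\begin{equation}\label{lin}
\varrho_t+\bar\rho'u_3=0,\qquad
\bar\rho\bu_t+\nabla q=\mu\Delta\bu-g\varrho\ee,\qquad \dv\bu=0 .
\end{equation}
We assume throughout that heavier fluid lies above lighter fluid somewhere:
\begin{equation}\label{RT}
\bar\rho\in C^1(\bar\Omega),\qquad \min_{\bar\Omega}\bar\rho>0,\qquad
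\bar\rho'(\mathbf x_0)>0\ \text{ for some }\mathbf x_0\in\Omega .
\end{equation}

The linear instability of such states goes back to Rayleigh \cite{R}.
Nonlinear instability in flat domains was proved by Hwang and Guo \cite{HG}
for inviscid fluids, and by Jiang, Jiang and Ni \cite{JJN} for viscous ones.
General bounded domains were first treated by F.~Jiang and S.~Jiang \cite{JJ}.
They found a growing mode by the modified variational method of Guo and Tice
\cite{GT}. They then proved nonlinear instability for
$\bar\rho\in C^2(\bar\Omega)$ with $\inf\bar\rho'>0$, using a second
variational problem and the bootstrap method of Guo and Strauss \cite{GS}.
F.~Jiang \cite{J} removed the condition $\inf\bar\rho'>0$ by estimating the
time derivative of the error. See also \cite{JZ} for classical solutions,
\cite{JJZ} for an abstract Lagrangian setting, and \cite{LTW} for general
potentials in two dimensions. Our aim is a simpler proof of the instability
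theorems of \cite{JJ}. The stability theorem of that paper is a separate
result and is not discussed here.

All function spaces and integrals are over $\Omega$ unless otherwise
indicated. We write $\|\cdot\|_k$ for the $L^k$ norm and
$H_0^\sigma:=\{\phi\in (H_0^1)^3:\dv\phi=0\}$. The space $H^{-1}$ is the dual
of $H^1_0$ with its full $H^1$ norm, so that $\|f\|_{H^{-1}}\le\|f\|_2$ and
$\|\dv\ff\|_{H^{-1}}\le\|\ff\|_2$. We use the Stokes regularity theorem for
bounded $C^2$ domains \cite[Theorem IV.6.1]{G}: if $k\in\{2,6\}$,
$\bh\in L^k$, and $\phi\in H_0^\sigma$ is the weak solution of
$-\mu\Delta\phi+\nabla\pi=\bh$ with $\int\pi=0$, then
\begin{equation}\label{stokes}
\|\phi\|_{W^{2,k}}+\|\pi\|_{W^{1,k}}\le C\|\bh\|_k .
\end{equation}

We begin with the linear result.

\begin{thm}[Linear instability]\label{thm1}
Assume \eqref{RT}. There exist $\Lambda>0$ and
$(\bw,\pi)\in(H^2\cap H_0^\sigma)\times H^1$ with $\|\bw\|_2=1$ such that
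\[
e^{\Lambda t}(r,\bw,\pi),\qquad r:=-\bar\rho'w_3/\Lambda,
\]
solves \eqref{lin}. None of $r$, $(w_1,w_2)$ and $w_3$ vanishes identically.
Moreover,
\begin{equation}\label{sharp}
g\int\bar\rho'\phi_3^2\le\Lambda^2\int\bar\rho|\phi|^2
+\Lambda\mu\int|\nabla\phi|^2\qquad\text{for all }\phi\in H_0^\sigma,
\end{equation}
with equality for $\phi=\bw$.
\end{thm}

The last assertion is the variational formula for the growth rate in
\cite[Theorem 1.1]{JJ}, and it determines $\Lambda$ uniquely. The main theorem
is the following.

\begin{thm}[Nonlinear instability]\label{thm2}
Assume \eqref{RT}, and let $\Lambda$ be as above. There exist positive
constants $m_0$, $\varepsilon$, $\delta_0$ and a pair
$(\bar\varrho_0,\bar\bu_0)\in H^2\times(H^2\cap H_0^\sigma)$ with the following
property. For each $\delta\in(0,\delta_0)$, the problem
\eqref{pert}--\eqref{data} with
$(\varrho_0,\bu_0)=\delta(\bar\varrho_0,\bar\bu_0)$ has a unique maximal
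strong solution $(\varrho,\bu)\in C([0,T^{\max});L^2\times H^2)$, with pressure
$q(t)\in H^1$. The time
\[
T^\delta:=\frac1\Lambda\ln\frac{2\varepsilon}{m_0\delta}
\]
belongs to $(0,T^{\max})$, and
\[
\|\varrho(T^\delta)\|_2\ge\varepsilon,\qquad
\|(u_1,u_2)(T^\delta)\|_2\ge\varepsilon,\qquad
\|u_3(T^\delta)\|_2\ge\varepsilon .
\]
\end{thm}

\begin{rem}
This is \cite[Theorem 1.2]{JJ} under weaker hypotheses on $\bar\rho$. In
\cite{JJ,J} the profile $\bar\varrho_0$ is $r$ itself. Since $r$ contains the
factor $\bar\rho'$, it need not lie in $H^2$, even when $\bar\rho\in C^2$. We
take for $\bar\varrho_0$ a polynomial close to $r$.
\end{rem}

Let us explain the idea. The growth of the error $\bv=\bu-\delta e^{\Lambda t}\bw$
has to be controlled by \eqref{sharp}, which applies to solenoidal fields.
The buoyancy term in the energy identity involves the density, however. In
\cite{JJ} this is resolved by a second inequality with weight $1/\bar\rho'$.
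In \cite{J} it is resolved by differentiating the error equation in time. Both
proofs rest on an estimate of $\|\bu\|_{H^2}$ and $\|\bu_t\|_2$ that is uniform
up to the escape time.

We integrate in time instead. The field $\et=\int_0^t\bv\,ds$ is solenoidal,
and the density error equals $-\bar\rho'\eta_3$ up to its initial value and
the divergence of a quadratic term. That divergence is harmless, because it is
tested only against $\bv\in H_0^1$. So \eqref{sharp} applies directly to the
basic energy identity for $\bv$. Beyond local well-posedness, which
\cite{JJ,J} also use, we need no $H^2$ bound up to the escape time, no
time-differentiated equation and no estimate of $\nabla\varrho$.

Several ingredients are borrowed. Combining \eqref{sharp} with the
Cauchy--Schwarz inequality to obtain the exact rate is the argument of Guo and
Tice \cite{GT} for the linear problem. The field $\et$ is an Eulerian
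substitute for the displacement used in Lagrangian treatments such as
\cite{GT,JJZ}. Keeping the full density in front of the time derivative of the
error follows \cite{J}, and the final continuity argument is of the type
introduced in \cite{GS}. Our definition of $\Lambda$ as a threshold, which
avoids the fixed-point argument of \cite{GT,JJ}, is in the spirit of Duffin's
principle for quadratic eigenvalue problems \cite{D}.

Section \ref{s2} proves Theorem \ref{thm1}. Section \ref{s3} contains the
energy estimates, and Section \ref{s4} deduces Theorem \ref{thm2}. The appendix
checks that the classical local theory needs only a $C^2$ boundary.

\section{Proof of the linear instability}\label{s2}

For $s>0$ and $\phi\in H_0^\sigma$, set
\[
Q_s(\phi):=s^2\int\bar\rho|\phi|^2+s\mu\int|\nabla\phi|^2-g\int\bar\rho'\phi_3^2,
\]
and let $S$ be the set of $s>0$ for which $Q_s$ takes a negative value. This
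set is open, and it is bounded because
$s^2\min\bar\rho<g\|\bar\rho'\|_\infty$ on $S$. It is also nonempty. Indeed,
take a nonzero $\psi\in C_c^\infty(\Omega)$ supported where $\bar\rho'>0$. Then
$\phi=(0,-\partial_3\psi,\partial_2\psi)$ has $Q_s(\phi)<0$ for small $s$.
Hence $\Lambda:=\sup S$ is positive, finite and not in $S$. Thus
$Q_\Lambda\ge0$, which is \eqref{sharp}.

Choose $s_n\to\Lambda$ and $\phi^n\in H_0^\sigma$ with $\|\phi^n\|_2=1$ and
$Q_{s_n}(\phi^n)<0$. Then $s_n\mu\|\nabla\phi^n\|_2^2\le g\|\bar\rho'\|_\infty$,
so a subsequence converges weakly in $H_0^\sigma$ and strongly in $L^2$ to some
$\bw$. We have $\|\bw\|_2=1$ and, by lower semicontinuity,
$Q_\Lambda(\bw)\le0$. Therefore $Q_\Lambda(\bw)=0$, and $\bw$ minimizes
$Q_\Lambda$. With $r=-\bar\rho'w_3/\Lambda$, the Euler--Lagrange equation is
the weak form of
\begin{equation}\label{mode}
\Lambda\bar\rho\bw+\nabla\pi=\mu\Delta\bw-gr\ee .
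\end{equation}
By \eqref{stokes}, $(\bw,\pi)\in H^2\times H^1$, and $e^{\Lambda t}(r,\bw,\pi)$
solves \eqref{lin}.

Since $Q_\Lambda(\bw)=0$, we have $\int\bar\rho'w_3^2>0$, so $r$ and $w_3$ are
nonzero. If $w_1=w_2=0$, the extension of $w_3$ by zero would satisfy
$\partial_3w_3=0$ in $\mathbb R^3$ and would therefore vanish. Thus
$(w_1,w_2)\not\equiv0$, and Theorem \ref{thm1} is proved. \qed

\section{Nonlinear energy estimates}\label{s3}

We use the following form of the classical local theory \cite{LS,CK,ChK}. It
involves neither smallness nor instability. Since it is often stated for
smoother boundaries, we recall its proof in the appendix.

\begin{pro}\label{local}
Let $\rho_0=\bar\rho+\varrho_0\in C^1(\bar\Omega)$ be positive on $\bar\Omega$,
and let $\bu_0\in H^2\cap H_0^\sigma$. Then \eqref{pert}--\eqref{data} has a
unique strong solution on a maximal interval $[0,T^{\max})$. For
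$T<T^{\max}$,
\begin{gather*}
\varrho\in C^1([0,T]\times\bar\Omega),\qquad (\bu,q)\in C([0,T];H^2\times H^1),\\
\bu\in L^2(0,T;W^{2,6}),\qquad \bu_t\in L^2(0,T;H_0^\sigma).
\end{gather*}
Moreover $\min\rho_0\le\rho\le\max\rho_0$. If $T^{\max}<\infty$, then
$\|\nabla\bu\|_2$ is unbounded on $[0,T^{\max})$.
\end{pro}

Note that $r$ is continuous on $\bar\Omega$, because $\bw\in H^2$. Let
$\theta\in(0,1]$ be a parameter, to be fixed in Section \ref{s4}, with
\begin{equation}\label{theta}
\theta(\|r\|_\infty+1)\le\tfrac12\min\bar\rho .
\end{equation}
Choose a polynomial $\bar\varrho_0$ with $\|\bar\varrho_0-r\|_\infty\le\theta$,
and put $\bar\bu_0=\bw$. For $0<\delta<\theta$, let $(\varrho,\bu,q)$ be the
solution with data $\delta(\bar\varrho_0,\bar\bu_0)$. By \eqref{theta},
\begin{equation}\label{bounds}
\tfrac12\min\bar\rho\le\rho\le2\max\bar\rho .
\end{equation}
We write
\[
a=a(t):=\delta e^{\Lambda t},\qquad\text{so that}\quad
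\delta\le a,\qquad \int_0^ta^j\,ds\le\frac{a(t)^j}{j\Lambda}\quad(j>0).
\]
Positive constants $c$, $C$ depend only on $\Omega$, $\mu$, $g$, $\bar\rho$ and
the fixed mode $\bw$. Constants $C_M$ may also depend on a number $M$. None of
them depends on $\theta$, $\delta$, $t$ or the choice of $\bar\varrho_0$.

\subsection{Two standard estimates}

\begin{lem}\label{basic}
On $[0,T^{\max})$,
\begin{gather}
\|\varrho(t)\|_k\le C\delta+C\int_0^t\|\bu\|_k\,ds\qquad(k=2,4),\label{dens}\\
\ddt\|\nabla\bu\|_2^2\le C\big(\|\varrho\|_2^2+\|\nabla\bu\|_2^6\big).\label{H1}
\end{gather}
\end{lem}

\begin{proof}
To get \eqref{dens}, integrate \eqref{pert}$_1$ along the volume-preserving
flow of $\bu$ and apply Minkowski's inequality.

Next put $\bh=\rho\bu\cdot\nabla\bu+g\varrho\ee$. Testing \eqref{pert}$_2$ with
$\bu_t$ and using \eqref{bounds} gives
$\mu\ddt\|\nabla\bu\|_2^2+c\|\bu_t\|_2^2\le C\|\bh\|_2^2$, while \eqref{stokes}
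gives $\|\bu\|_{H^2}\le C(\|\bu_t\|_2+\|\bh\|_2)$. Also
\[
\|\bu\cdot\nabla\bu\|_2^2\le\|\bu\|_6^2\|\nabla\bu\|_2\|\nabla\bu\|_6
\le C\|\nabla\bu\|_2^3\|\bu\|_{H^2}.
\]
Hence
\[
\mu\ddt\|\nabla\bu\|_2^2+c\|\bu\|_{H^2}^2
\le C\|\varrho\|_2^2+C\|\nabla\bu\|_2^3\|\bu\|_{H^2},
\]
and Young's inequality yields \eqref{H1}.
\end{proof}

\subsection{The error estimate}

\begin{pro}\label{error}
Let $M>0$ and $0\le T<T^{\max}$. Suppose that
\begin{equation}\label{hyp}
a(t)\le\theta\quad\text{and}\quad\|\nabla\bu(t)\|_2\le Ma(t)
\qquad\text{on }[0,T].
\end{equation}
Then
\begin{equation}\label{err}
\|\bu-a\bw\|_2+\|\varrho-ar\|_{H^{-1}}\le C_M\sqrt\theta\,a
\qquad\text{on }[0,T].
\end{equation}
\end{pro}

\begin{proof}
Set
\[
\bv:=\bu-a\bw,\qquad \et(t):=\int_0^t\bv\,ds .
\]
Both fields take values in $H_0^\sigma$ and vanish at $t=0$. From \eqref{hyp},
\eqref{dens} and the embedding $H_0^1\subset L^4$,
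\begin{equation}\label{size}
\|\bu\|_4+\|\varrho\|_4+\|\bv\|_{H^1}+\|\bv\|_4\le C_Ma .
\end{equation}

\emph{Step 1: the density.} Since $\Lambda r=-\bar\rho'w_3$, equation
\eqref{pert}$_1$ reads $(\varrho-ar)_t+\bar\rho'v_3=-\dv(\varrho\bu)$.
Integrating in time, we obtain
\[
R:=\varrho-ar+\bar\rho'\eta_3
=\delta(\bar\varrho_0-r)-\dv\int_0^t\varrho\bu\,ds .
\]
As $\|\varrho\bu\|_2\le\|\varrho\|_4\|\bu\|_4\le C_Ma^2$, it follows that
\begin{equation}\label{R}
\|R\|_{H^{-1}}\le C_M(\theta\delta+a^2).
\end{equation}

\emph{Step 2: the energy identity.} Subtracting $a$ times \eqref{mode} from
\eqref{pert}$_2$ gives
\[
\rho(\bv_t+\bu\cdot\nabla\bv)+\nabla(q-a\pi)-\mu\Delta\bv
=g\bar\rho'\eta_3\ee+\ff,
\]
where $\ff:=-gR\ee-\Lambda a\varrho\bw-a\rho\bu\cdot\nabla\bw$. We test this
with $\bv=\et_t$ and use $\rho_t+\dv(\rho\bu)=0$:
\begin{equation}\label{identity}
\ddt\int\big(\rho|\bv|^2-g\bar\rho'\eta_3^2\big)+2\mu\|\nabla\bv\|_2^2
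=2\int\ff\cdot\bv .
\end{equation}
By H\"older's inequality, \eqref{bounds}, \eqref{size} and \eqref{R},
\begin{equation}\label{cubic}
\begin{aligned}
\Big|\int\ff\cdot\bv\Big|+\int|\varrho||\bv|^2
&\le g\|R\|_{H^{-1}}\|\bv\|_{H^1}
+Ca(\|\varrho\|_4+\|\bu\|_4)\|\bv\|_4+\|\varrho\|_2\|\bv\|_4^2\\
&\le C_M(\theta\delta a+a^3).
\end{aligned}
\end{equation}

\emph{Step 3: a Lyapunov functional.} Consider on $H_0^\sigma$ the inner
product
\[
N(\phi,\psi):=\int\big(\Lambda\bar\rho\,\phi\cdot\psi+\mu\nabla\phi:\nabla\psi\big),
\qquad N(\phi):=N(\phi,\phi),
\]
and define
\[
E:=\int\big(\rho|\bv|^2-g\bar\rho'\eta_3^2\big)+2\Lambda N(\et).
\]
Inequality \eqref{sharp} says that $g\int\bar\rho'\eta_3^2\le\Lambda N(\et)$.
Therefore
\begin{equation}\label{coercive}
E\ge\int\rho|\bv|^2+\Lambda N(\et).
\end{equation}
Using \eqref{identity} and $2\Lambda N(\et,\bv)\le N(\bv)+\Lambda^2N(\et)$, we
find
\begin{align*}
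E'&=-2\mu\|\nabla\bv\|_2^2+4\Lambda N(\et,\bv)+2\int\ff\cdot\bv\\
&\le2\Lambda\Big(\int\bar\rho|\bv|^2+\Lambda N(\et)\Big)+2\int\ff\cdot\bv\\
&\le2\Lambda E+C_M(\theta\delta a+a^3).
\end{align*}
The last line uses $\bar\rho=\rho-\varrho$, \eqref{coercive} and
\eqref{cubic}. Thus $(E/a^2)'\le C_M(\theta e^{-\Lambda t}+a)$. Since $E(0)=0$
and $a\le\theta$, integration gives $E\le C_M\theta a^2$.

By \eqref{coercive} and \eqref{bounds},
$\|\bv\|_2+\|\et\|_2\le C_M\sqrt\theta\,a$. Finally,
$\varrho-ar=R-\bar\rho'\eta_3$, and $\|R\|_{H^{-1}}\le C_M\theta a$ by
\eqref{R}. This proves \eqref{err}.
\end{proof}

\section{Proof of the nonlinear instability}\label{s4}

By Theorem \ref{thm1},
\[
m_0:=\min\big\{\|r\|_{H^{-1}},\ \|(w_1,w_2)\|_2,\ \|w_3\|_2\big\}\in(0,1].
\]
Given $M>0$, let $C_M$ be the constant in \eqref{err}. Take $\theta\in(0,1]$ so
small that \eqref{theta} holds and
\begin{equation}\label{choice}
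C_M\sqrt\theta\le m_0/2,\qquad M^6\theta^4\le1 .
\end{equation}

Suppose that \eqref{hyp} holds on $[0,T]$. Then \eqref{err} gives
$\|\bu\|_2\le2a$, and so \eqref{dens} gives $\|\varrho\|_2\le Ca$. Moreover
$\|\nabla\bu\|_2^6\le M^6\theta^4a^2\le a^2$. Hence \eqref{H1} becomes
$\ddt\|\nabla\bu\|_2^2\le Ca^2$. Since
$\|\nabla\bu_0\|_2=\delta\|\nabla\bw\|_2$, we conclude that
\begin{equation}\label{improve}
\|\nabla\bu(t)\|_2\le Ka(t)\qquad\text{on }[0,T],
\end{equation}
with a constant $K\ge\|\nabla\bw\|_2$ that does not depend on $M$, $\theta$,
$\delta$ or $T$.

Now fix $M:=2K$, then $\theta$ as above, and then $\bar\varrho_0$ as in Section
\ref{s3}. Put
\[
\delta_0:=\theta,\qquad\varepsilon:=m_0\theta/2 .
\]
For $\delta\in(0,\delta_0)$, the time $T^\delta$ of Theorem \ref{thm2} is
positive and satisfies $a(T^\delta)=\theta$.

The continuous function $\|\nabla\bu\|_2/a$ is at most $K$ at $t=0$. It cannot
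reach $2K$ on $[0,T^\delta]\cap[0,T^{\max})$, since at the first such time
\eqref{improve} would be violated. So $\|\nabla\bu\|_2\le M\theta$ on this
interval, and Proposition \ref{local} gives $T^{\max}>T^\delta$. Thus
\eqref{hyp} holds with $T=T^\delta$. At that time, \eqref{err} and
\eqref{choice} yield
\[
\|\bu(T^\delta)-\theta\bw\|_2+\|\varrho(T^\delta)-\theta r\|_{H^{-1}}
\le m_0\theta/2 .
\]
By the triangle inequality, each of $\|\varrho(T^\delta)\|_{H^{-1}}$,
$\|(u_1,u_2)(T^\delta)\|_2$ and $\|u_3(T^\delta)\|_2$ is at least
$m_0\theta/2=\varepsilon$. Since $\|\varrho\|_2\ge\|\varrho\|_{H^{-1}}$,
Theorem \ref{thm2} follows. \qed

\appendix
\section{The local theory in a $C^2$ domain}

We recall the standard proof of Proposition \ref{local}, following
\cite{CK,ChK}, to confirm that \eqref{stokes} is all it needs from the
boundary. Nothing here is new. Constants may now depend on $\min\rho_0$,
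$\max\rho_0$ and an upper bound for $\|\nabla\bu_0\|_2$.

\emph{Approximation.} By \eqref{stokes}, the eigenfunctions of the Stokes
operator $A$ lie in $W^{2,6}\subset C^1(\bar\Omega)$. So the usual
semi-Galerkin scheme applies: the transport equation for $\rho$ is solved
exactly, while \eqref{pert}$_2$ and $\bu_0$ are projected onto the first $n$
eigenfunctions. We omit the index $n$. The density keeps its initial bounds.
Testing with $\bu_t$ and $A\bu$, as in Lemma \ref{basic}, gives
\[
\ddt\|\nabla\bu\|_2^2\le C(1+\|\nabla\bu\|_2^6),\qquad
\|\bu\|_{H^2}\le C(1+\|\bu_t\|_2+\|\nabla\bu\|_2^3).
\]
Hence $\|\nabla\bu\|_2\le C$ on an interval $[0,T_0]$ whose length has the same
dependence as the constants. On this interval, differentiating in time and
testing with $\bu_t$ gives
\begin{align*}
\frac12\ddt\int\rho|\bu_t|^2+\mu\|\nabla\bu_t\|_2^2
&=-\int\rho\bu\cdot\nabla\big[(\bu_t+\bu\cdot\nabla\bu+g\ee)\cdot\bu_t\big]
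-\int\rho(\bu_t\cdot\nabla\bu)\cdot\bu_t\\
&\le C(1+\|\bu\|_{H^2}+\|\bu_t\|_3)\|\nabla\bu_t\|_2\\
&\le\frac\mu2\|\nabla\bu_t\|_2^2+C(1+\|\bu_t\|_2^2).
\end{align*}
Here we used H\"older's inequality, $H^1\subset L^6$ and
$\|\bu_t\|_3^2\le C\|\bu_t\|_2\|\nabla\bu_t\|_2$. As $\bu_0\in H^2$, the norm
$\|\bu_t(0)\|_2$ is bounded uniformly in $n$. Gronwall's inequality then bounds
$\bu_t$ in $L^\infty_tL^2\cap L^2_tH^1$, and hence $\bu$ in $L^\infty_tH^2$.

\emph{The limit.} Along a subsequence, the velocities converge in
$C([0,T_0];H^1)$ and the densities converge weakly-$*$ in $L^\infty$. This
suffices to pass to the limit in the conservative form of the equations. For
the limit, \eqref{stokes} with $k=6$ gives
$\bu\in L^2_tW^{2,6}\subset L^1_tC^1(\bar\Omega)$. Thus $\rho$ is transported
by a $C^1$ flow and belongs to $C^1([0,T_0]\times\bar\Omega)$.

The momentum equation now shows that $(\rho\bu_t)_t\in L^2_t(H_0^\sigma)'$.
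Apply the identity
\[
\ddt\int\rho|\bz|^2=2\langle(\rho\bz)_t,\bz\rangle-\int\rho_t|\bz|^2
\]
to differences of time mollifications of $\bu_t$. With Friedrichs' commutator
lemma, it shows that these mollifications are Cauchy in $C_tL^2$. So
$\bu_t\in C_tL^2$. Also $\bu\in C_tW^{1,4}$ by interpolation, and
\eqref{stokes} gives $(\bu,q)\in C_t(H^2\times H^1)$.

\emph{Uniqueness and continuation.} Let $(\hat\varrho,\hat\bu)$ be another
strong solution with the same data. Put $\hat\rho=\bar\rho+\hat\varrho$,
$\sigma=\hat\rho-\rho$ and $\bz=\hat\bu-\bu$. Then
$\sigma_t+\hat\bu\cdot\nabla\sigma=-\bz\cdot\nabla\rho$ and, up to a gradient,
\[
\hat\rho(\bz_t+\hat\bu\cdot\nabla\bz)-\mu\Delta\bz
=-\sigma(\bu_t+\bu\cdot\nabla\bu+g\ee)-\hat\rho\,\bz\cdot\nabla\bu .
\]
Testing with $\sigma$ and $\bz$ shows that $Y=\int(\sigma^2+\hat\rho|\bz|^2)$
satisfies
\[
Y'\le C\big(1+\|\nabla\rho\|_\infty+\|\nabla\bu\|_\infty
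+\|\bu_t+\bu\cdot\nabla\bu\|_3^2\big)Y .
\]
The coefficient is integrable in time, so $Y=0$. Finally, if $T^{\max}<\infty$
and $\|\nabla\bu\|_2$ stayed bounded, we could restart from times close to
$T^{\max}$ with a fixed $T_0$. This would contradict maximality. \qed

\end{document}
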